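# Optimal Dimension-Free Tail Bounds for Leave-One-Out Error Estimation of Nearest Neighbor Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leave-one-out estimate is the standard measure of the error of a $k$ nearest neighbor (kNN) rule. Its mean square error has a dimension-free bound, but the known exponential inequalities deteriorate exponentially with the dimension. We remove this dependence. For every $k$-local rule on any feature space, the estimate based on $N$ samples misses the true error by $\epsilon$ with probability at most $2\exp(-N\epsilon^2/(15k))$. For binary majority vote, the exponent improves to order $(N\epsilon/k)\ln(1+\epsilon\sqrt k)$, and for bounded kNN regression to order $N\epsilon^2$. Lower bounds on the real line show that the first two exponents are optimal up to constants.

## I. Introduction

Nearest neighbor rules are used throughout classification, regression and anomaly detection. Once such a rule is trained, one needs to know its error, preferably without setting data aside. The usual answer is the leave-one-out estimate, also called the deleted estimate, which predicts each sample from all the others. How far it can be from the true error is one of the oldest finite sample questions in learning theory [2]–[4].

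One group of results controls the second moment. Rogers and Wagner [2] showed that the mean square error is $\mathcal O(k/N)$ for every rule that uses only the $k$ nearest samples. Devroye and Wagner [3] improved this to $\mathcal O(\sqrt k/N)$ for binary majority vote. These bounds are free of the dimension. However, the resulting intervals at confidence $1-\delta$ have width proportional to $1/\sqrt\delta$.

A second group gives exponential tails in $\mathbb R^d$. The bound in [3] has an exponent of order $N\epsilon^3/(k\gamma_d)$, where $\gamma_d$ is a cone covering number that grows exponentially with $d$. Later concentration inequalities for classification [5] and regression [6] are quadratic in $\epsilon$, but still involve $\gamma_d$. The bounds for uniformly stable algorithms [7], [8] do not help, since one sample can change a kNN decision completely. Bax [9] and Bax, Weng and Tian [10] avoided the dimension by changing the estimate. They combine validation subsets by inclusion and exclusion, and [10] obtains exponential bounds of width $\mathcal O(\sqrt{(k+\ln N)/N})$.

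To the best of our knowledge, it has remained open since [2], [3] whether the leave-one-out estimate itself satisfies a dimension-free exponential inequality, and what the optimal exponent is. The obstacle is that, in high dimension, one sample can be a neighbor of almost every query. Then neither the estimate nor the true error concentrates around its mean (see Section VI).

A dependence on the dimension also appears in the analysis of the kNN based KL divergence estimator by Zhao and Lai [1]. That estimator compares the neighbors of a point in its own sample with its neighbors in an independent sample. To bound the variance of the second part, [1] replaces one sample, identifies the queries that are affected, and bounds their number with cones in the manner of Stone [11]. Our proofs for error estimation also involve a two-sample structure and a replacement argument, but dispense with the cones.

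Our first contribution is a dimension-free inequality for all local rules, with a version that is uniform over thresholds. We show that the leave-one-out error is exactly an average of two-sample errors of a bounded signed rule. This can be viewed as an exact form of the inclusion and exclusion in [9], [10]. The signed weights come from inverting random deletion, a device that goes back to Good and Toulmin [12].

Our second contribution is a sharper analysis of voting and averaging, with a matching lower bound for voting. Here we count affected queries as in [1], but cap the contribution of each sample at one, so that a sample with many dependent queries does little harm. The cap is combined with Stein's method for concentration [13] and the entropy method [14].

Section II states the problem. Section III treats general local rules, and Section IV treats voting and averaging. Section V gives the lower bounds, Section VI gives examples, and Section VII concludes. Complete proofs are in the appendices.

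## II. Problem Statement

Let $Z_i=(X_i,Y_i)$, $i\in[N]=\{1,\ldots,N\}$, be i.i.d. with an unknown law $\mu$ on an arbitrary measurable space. For $A\subset[N]$, let $Z_A$ be the corresponding subsequence, and write $Z_{-i}=Z_{[N]\setminus\{i\}}$. A rule is described by a measurable loss $\ell(z;Z_A)\in[0,1]$, incurred at the query $z$ after training on $Z_A$. The true error and its leave-one-out estimate are

$$L=\int\ell(z;Z_{[N]})\,d\mu(z),\qquad \hat L=\frac1N\sum_{i=1}^N\ell(Z_i;Z_{-i}).\tag{1}$$

Both are random, and our goal is to bound $\mathrm P(|\hat L-L|\ge\epsilon)$ uniformly in $\mu$. The proofs also use

$$\bar L=\frac1N\sum_{i=1}^N\int\ell(z;Z_{-i})\,d\mu(z).$$

The neighbors of a point $x$ are the samples sorted by $\rho(x,X_i)$, with ties broken by index. Here $\rho$ is any measurable real function. It need not be a metric, or even symmetric. Throughout, $1\le k\le N-1$.

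## III. Analysis of General Local Rules

We first consider rules that are restricted only in how many samples each decision needs.

**Assumption 1.** For every $z$ and every finite sequence $z_1,\ldots,z_m$, there is a set $K\subset[m]$ with $|K|\le k$ such that

$$\ell(z;z_A)=\ell(z;z_{[m]})\quad\text{whenever }K\subset A\subset[m].$$

Any rule that depends only on the query and its $k$ nearest samples satisfies Assumption 1, with $K$ being the set of these samples. If fewer than $k$ samples are given, the rule may use all of them in any way. The labels and the bounded loss are arbitrary, so all $k$-local rules of [2] are covered. The assumption is a query dependent version of stable sample compression [15].

**Theorem 1.** Under Assumption 1, for all $\mu$ and $\epsilon>0$,

$$\mathrm P(|\hat L-L|\ge\epsilon)\le2\exp\left(-\frac{N\epsilon^2}{15k}\right).\tag{2}$$

*Proof.* (Outline) Hold out each sample with probability $q=1/(4k)$. The validation error on the held-out samples obeys Hoeffding's inequality, but it refers to a thinned training set. We therefore validate a different, signed loss, chosen so that thinning turns it back into $\ell$. Assumption 1 keeps this signed loss bounded. Averaging over the held-out set then gives exactly $\hat L-\bar L$. Appendix A contains the details. ∎

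The same argument controls the whole distribution of the leave-one-out residuals. Let $s(z;Z_A)$ be a real valued score, and define

$$F(u)=\mu\{z:s(z;Z_{[N]})\le u\},\qquad\hat F(u)=\frac1N\sum_{i=1}^N\mathbf 1(s(Z_i;Z_{-i})\le u).$$

**Theorem 2.** If $s$ satisfies Assumption 1 in place of $\ell$, then for all $\mu$ and $\epsilon>0$,

$$\mathrm P\left(\sup_u|\hat F(u)-F(u)|\ge\epsilon\right)\le3\exp\left(-\frac{N\epsilon^2}{25k}\right).\tag{3}$$

*Proof.* (Outline) The signed loss becomes a signed measure with total variation at most two. We split it into two probability measures and apply the Dvoretzky–Kiefer–Wolfowitz inequality to each. See Appendix B. ∎

## IV. Analysis of Voting and Averaging Rules

The factor $k$ in (2) allows every neighbor to be decisive all the time. The usual kNN rules are less sensitive. A vote reacts to a single neighbor only when it is nearly tied, and an average reacts only slightly.

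### A. The Case with Voting

**Assumption 2.** The following conditions hold:

(a) The labels are in $\{-1,1\}$, and $\ell$ is the indicator of a wrong prediction.

(b) For some $r\in[k]$, the rule predicts $1$ if and only if at least $r$ of the $k$ nearest samples have label $1$.

Majority vote corresponds to odd $k$ and $r=(k+1)/2$. Other values of $r$ cover even $k$ and biased votes.

**Theorem 3.** Under Assumption 2, for all $\mu$ and $\epsilon>0$,

$$\mathrm P\left(|\hat L-L|\ge\epsilon+\frac{2k}N\right)\le6\exp\left(-\frac{N\epsilon}{2000k}\ln(1+\epsilon\sqrt k)\right).\tag{4}$$

*Proof.* (Outline) Given the samples of one class, an error on the other class occurs when a fixed region contains too few samples. Replacing a sample affects a query only if this count is at its threshold. We show that the capped number of such effects is controlled by the size of a union of nearly tied regions. A region that adds $n$ new samples to the union is nearly tied with conditional probability $\mathcal O(1/\sqrt n)$, however the regions overlap. Appendix C contains the details. ∎

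Since $\ln(1+u)\ge\min\{u,1\}/2$, Theorem 3 implies that with probability at least $1-\delta$,

$$|\hat L-L|=\mathcal O\left(k^{1/4}\sqrt{\frac{\ln(6/\delta)}N}+\frac{k\ln(6/\delta)}N\right),$$

with an absolute constant. The leading term matches the second moment bound of [3].

### B. The Case with Averaging

**Assumption 3.** The following conditions hold:

(a) The loss at $z$ is a function of $z$ and of the unordered collection of its $k$ nearest samples.

(b) This function changes by at most $w\in(0,1]$ when one of the $k$ samples is exchanged for another.

For kNN regression with labels in $[0,1]$ and square loss, we can take $w=\min\{1,2/k\}$.

**Theorem 4.** Under Assumption 3, for all $\mu$ and $\epsilon>0$,

$$\mathrm P\left(|\hat L-L|\ge\epsilon+\frac{kw}N\right)\le2\exp\left(-\frac{N\epsilon^2}{160(1+kw)}\right).\tag{5}$$

*Proof.* (Outline) We use the same capped count as for Theorem 3. All neighbors now matter, but each has weight only $w$. The union of neighborhoods is bounded by exploring the queries one at a time. See Appendix D. ∎

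For kNN regression, $kw\le2$. Up to a constant, the leave-one-out estimate is therefore as reliable as an independent test set of size $N$, for every $k$ and in every dimension.

## V. Worst Case Analysis

We now show that the exponents in Theorems 1 and 3 cannot be improved, even in one dimension.

**Theorem 5.** There are absolute constants $c,C>0$ with the following property. Whenever $k/N\le\epsilon\le c$, there is a law on $\mathbb R\times\{-1,1\}$, in which $X$ has a density, such that for the usual distance and the 0-1 loss:

(a) The rule that predicts the product of the $k$ nearest labels satisfies

$$\mathrm P(\hat L-L\ge\epsilon)\ge c\exp\left(-C\frac{N\epsilon^2}k\right).$$

(b) If $k$ is odd, majority vote satisfies

$$\mathrm P(\hat L-L\ge\epsilon)\ge c\exp\left(-C\frac{N\epsilon}k\ln(1+\epsilon\sqrt k)\right).$$

*Proof.* (Outline) We use labels that are pure noise, and arrange the features so that there are about $N/k$ groups of $k+1$ mutual neighbors. A whole group is misclassified with probability $1/2$ in case (a), and with probability of order $1/\sqrt k$ in case (b). A binomial lower bound completes the argument. Appendix E contains the details. ∎

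Let $\mathcal E=(N\epsilon/k)\ln(1+\epsilon\sqrt k)$. For majority vote and $4k/N\le\epsilon\le c$, Theorems 3 and 5 give

$$c\,e^{-C\mathcal E}\le\sup\mathrm P(|\hat L-L|\ge\epsilon)\le6e^{-\mathcal E/8000},$$

where the supremum is over all feature spaces, dissimilarities and distributions. Thus the worst case tail is Gaussian for $\epsilon\le1/\sqrt k$ and of Poisson type beyond. Theorems 1 and 5(a) likewise identify $N\epsilon^2/k$ as the optimal exponent for general local rules.

## VI. Examples

*A problem without concentration around the mean.* In Euclidean $\mathbb R^d$, let $X=Re_J$, where $e_J$ is a uniformly chosen basis vector and $R$ is independent and uniform on $[1,2]$. Let $Y$ be independent of $X$, with $\mathrm P(Y=1)=3/4$, and take $k=1$. For a query on an axis that contains no sample, the nearest neighbor is the sample with the smallest $R$. Hence $L$ is within $N/d$ of either $1/4$ or $3/4$, depending on that single label. For $d\gg N$, the variance of $L$ is of constant order. Theorem 1 shows that $\hat L$ nevertheless follows $L$ to within $\mathcal O(1/\sqrt N)$.

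*Size of the bound.* For $N=10^6$, $k=1$ and $\delta=10^{-6}$, (2) gives an interval of radius less than $0.015$ in any dimension. Chebyshev's inequality with the bound $(6k+1)/N$ of [4, Ch. 24] gives a radius larger than one.

*Prediction intervals.* Let $s$ be the absolute residual of any $k$-local regression rule, and let $\hat u$ be the smallest $u$ with $\hat F(u)\ge1-\alpha$. By Theorem 2, with probability at least $1-\delta$ over the training data, the jackknife interval of radius $\hat u$ has coverage at least

$$1-\alpha-5\sqrt{k\ln(3/\delta)/N}.$$

Guarantees of this type for general stable algorithms are studied in [16].

*Missing mass.* In a metric space, the indicator that no sample lies within a given distance of $z$ satisfies Assumption 1 with $k=1$. Then $L$ is the missing mass studied in [17], and $\hat L$ is its Good–Turing estimate. Their difference is at least $\epsilon$ with probability at most $2e^{-N\epsilon^2/15}$, with no condition on the space.

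## VII. Conclusion

We have shown that the leave-one-out estimate of a local rule satisfies exponential inequalities that do not depend on the feature space. The variance scale is $k/N$ for general local rules, $\sqrt k/N$ for binary voting, and $1/N$ for bounded kNN regression. For general rules and for majority vote, the tail exponents are optimal up to absolute constants, which we have not tried to optimize. Votes among more than two classes are covered by Theorem 1, and we leave their optimal dependence on $k$ open.

## Appendix A: Proof of Theorem 1

For a function $\phi$ on the subsets of $[N]$ and a real number $t$, define

$$T_t\phi(B)=\sum_{A\subset B}t^{|A|}(1-t)^{|B\setminus A|}\phi(A).$$

For $t\in[0,1]$, this is the mean of $\phi$ over a random subset that keeps each element of $B$ with probability $t$. Hence $T_t1=1$ and $T_{t'}T_t=T_{t't}$ for $t,t'\in[0,1]$. These are polynomial identities, so they hold for all real $t,t'$. Moreover, $T_1$ is the identity.

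From now on, let $q=1/(4k)$ and $t=1/(1-q)$. Then $t>1$ and $t^k\le1/(1-kq)=4/3$. The following lemma is proved at the end of this appendix.

**Lemma 1.** Suppose that $|\phi|\le1$, and that every $B\subset[N]$ has a subset $K$ with $|K|\le k$ such that $\phi(A)=\phi(B)$ for $K\subset A\subset B$. Then $|T_t\phi|\le2$.

Define the signed loss

$$g_B(z)=\sum_{A\subset B}t^{|A|}(1-t)^{|B\setminus A|}\ell(z;Z_A).$$

It depends on the data only through $Z_B$. Lemma 1, applied to $2\ell-1$, gives $|g_B(z)-1/2|\le1$.

Let $H$ contain each element of $[N]$ independently with probability $q$, independently of the data, and put

$$M=\sum_{i\in H}\left[g_{H^c}(Z_i)-\int g_{H^c}\,d\mu\right].$$

Given $i\in H$, the set $H^c$ keeps each element of $[N]\setminus\{i\}$ with probability $1-q$. Since $T_{1-q}T_t$ is the identity, the mean of $g_{H^c}(z)$ over this choice is $\ell(z;Z_{-i})$ for every $z$. Therefore

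$$\mathbb E[M\mid Z_{[N]}]=qN(\hat L-\bar L).\tag{6}$$

Given $H$ and $Z_{H^c}$, the terms of $M$ are independent and centered, and each lies in an interval of length two. By Jensen's inequality and Hoeffding's lemma, for all real $\lambda$,

$$\mathbb Ee^{\lambda qN(\hat L-\bar L)}\le\mathbb Ee^{\lambda M}\le\mathbb Ee^{\lambda^2|H|/2}\le\exp\left(qN(e^{\lambda^2/2}-1)\right).$$

We may assume $\epsilon\le1$, so that $e^{\epsilon^2/2}-1\le2\epsilon^2/3$. Markov's inequality with $\lambda=\pm\epsilon$ gives

$$\mathrm P(|\hat L-\bar L|\ge\epsilon)\le2e^{-qN\epsilon^2/3}=2e^{-N\epsilon^2/(12k)}.\tag{7}$$

For each $z$, Assumption 1 shows that $\ell(z;Z_{-i})\ne\ell(z;Z_{[N]})$ for at most $k$ indices $i$. Hence $|\bar L-L|\le k/N$. The bound (2) is trivial unless $N\epsilon^2\ge15k\ln2>10k$, and in that case $k/N\le\epsilon/10$. Applying (7) at $0.9\epsilon$ proves (2), because $0.81/12>1/15$. ∎

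### Proof of Lemma 1

For disjoint sets $U$ and $V$, define

$$\Sigma(U,V)=\sum_{A\subset V}t^{|A|}(1-t)^{|V\setminus A|}\phi(U\cup A).$$

We prove $|\Sigma(U,V)|\le2$ by induction on $|V|$. The lemma is the case $U=\emptyset$.

Take the set $K$ belonging to $U\cup V$, and write $K\cap V=\{a_1,\ldots,a_n\}$, with $n\le k$. If $A$ contains all the $a_j$, then $\phi(U\cup A)=\phi(U\cup V)$, and the weights of these sets sum to $t^n$. Group the other sets by the first $a_j$ that they omit. This gives

$$\Sigma(U,V)=t^n\phi(U\cup V)+\sum_{j=1}^nt^{j-1}(1-t)\,\Sigma\big(U\cup\{a_1,\ldots,a_{j-1}\},\,V\setminus\{a_1,\ldots,a_j\}\big).$$

The sum over $j$ is empty when $V=\emptyset$. By the induction hypothesis,

$$|\Sigma(U,V)|\le t^n+2(t^n-1)\le3t^k-2\le2.\qquad∎$$

## Appendix B: Proof of Theorem 2

Keep $q$, $t$ and $H$ as above, and define the signed measure

$$\nu_{z,B}=\sum_{A\subset B}t^{|A|}(1-t)^{|B\setminus A|}\,\delta_{s(z;Z_A)}.$$

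Its total mass is one. For any function $|\varphi|\le1$, Lemma 1 applies to $A\mapsto\varphi(s(z;Z_A))$, so the total variation of $\nu_{z,B}$ is at most two. Its negative part therefore has mass $b\le1/2$. Adding $(1/2-b)\delta_0$ to both parts of the Jordan decomposition, we obtain

$$\nu_{z,B}=\tfrac32\nu^+_{z,B}-\tfrac12\nu^-_{z,B},$$

where $\nu^\pm_{z,B}$ are probability measures.

Given the data and $H$, draw $\zeta_i^\pm$ from $\nu^\pm_{Z_i,H^c}$, independently for $i\in H$. Given only $H$ and $Z_{H^c}$, the variables $\zeta_i^+$ are i.i.d. with some distribution function $G^+$. Define $G^-$ in the same way, and let

$$W^\pm=\sup_u\left|\sum_{i\in H}\big(\mathbf 1(\zeta_i^\pm\le u)-G^\pm(u)\big)\right|.$$

Let $\bar F(u)$ be the quantity $\bar L$ for the loss $\mathbf 1(s\le u)$. Applying (6) for each $u$ gives

$$qN\sup_u|\hat F(u)-\bar F(u)|\le\mathbb E\left[\tfrac32W^++\tfrac12W^-\,\middle|\,Z_{[N]}\right].$$

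Condition on $H$ and $Z_{H^c}$, with $|H|=m\ge1$. The Dvoretzky–Kiefer–Wolfowitz inequality with Massart's constant [18] states that $\mathrm P(W^\pm>x)\le2e^{-2x^2/m}$. Integrating gives $\mathbb Ee^{(W^\pm)^2/m}\le3$. Since $2\lambda W\le W^2/m+\lambda^2m$, we get $\mathbb Ee^{2\lambda W^\pm}\le3e^{\lambda^2m}$, which also holds for $m=0$. By convexity, for $\lambda>0$,

$$\mathbb E\exp\left(\lambda qN\sup_u|\hat F-\bar F|\right)\le\tfrac34\mathbb Ee^{2\lambda W^+}+\tfrac14\mathbb Ee^{2\lambda W^-}\le3\exp\left(qN(e^{\lambda^2}-1)\right).$$

For $\epsilon\le1$, take $\lambda=\epsilon/2$ and use $e^{\epsilon^2/4}-1\le0.3\epsilon^2$. Then

$$\mathrm P\left(\sup_u|\hat F-\bar F|\ge\epsilon\right)\le3e^{-N\epsilon^2/(20k)}.$$

As before, $\sup_u|\bar F-F|\le k/N$. The bound (3) is trivial unless $k/N\le\epsilon/25$. Since $0.96^2/20>1/25$, the theorem follows. ∎

## Appendix C: Proof of Theorem 3

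We use three lemmas, which are proved at the end of this appendix. In all of them, $\sigma$ is uniform on $\{-1,1\}^m$. The first one replaces the cone bound in the replacement argument.

**Lemma 2.** Let $v_1,\ldots,v_m$ be functions of $\sigma$ with $|v_j|\le1$, such that $v_j$ does not depend on $\sigma_j$. Suppose that there are sets $R_j(\sigma)\subset[m]$, a number $w\in(0,1]$ and a nondecreasing function $\kappa$ such that:

(i) Flipping $\sigma_i$ changes $v_j(\sigma)$ by at most $w\mathbf 1(i\in R_j(\sigma))$.

(ii) For every fixed $J\subset[m]$ and $0<\theta\le1/16$,

$$\ln\mathbb E\exp\Big(\theta\Big|\bigcup_{j\in J}R_j\Big|\Big)\le\theta\kappa(\theta)|J|.$$

Then for $0<|\lambda|\le1/64$,

$$\ln\mathbb E\exp\Big(\lambda\sum_j\sigma_jv_j\Big)\le\lambda^2m\big(1+2w\kappa(4|\lambda|)\big).$$

The second lemma transfers this bound to leave-one-out sums. Let $\xi_1,\ldots,\xi_m$ be i.i.d. with law $\nu$, and let $h_j$ be a $[0,1]$-valued function determined by $(\xi_i)_{i\ne j}$. We may generate the sample as $\xi_i=\xi_i^{\sigma_i}$, where the $2m$ points $\xi_i^+,\xi_i^-$ are i.i.d. with law $\nu$ and independent of $\sigma$.

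**Lemma 3.** Suppose that, for every value of these $2m$ points, each of the two families $v_j=h_j(\xi_j^+)$ and $v_j=h_j(\xi_j^-)$ satisfies the conditions of Lemma 2 with the same $w$ and $\kappa$. Then

$$D=\sum_j\Big[h_j(\xi_j)-\int h_j\,d\nu\Big]$$

satisfies $\ln\mathbb Ee^{\lambda D}\le4\lambda^2m\big(1+2w\kappa(8|\lambda|)\big)$ for $0<|\lambda|\le1/128$.

The third lemma verifies the conditions for counts compared with a threshold.

**Lemma 4.** Let $v_j=\mathbf 1(S_j<r)$, where $1\le r\le k$ and

$$S_j=c_j+\sum_{i\in W_j}\mathbf 1(\sigma_i=s_{ij}),$$

with fixed integers $c_j\ge0$, sets $W_j\subset[m]\setminus\{j\}$ and signs $s_{ij}$. Then the conditions of Lemma 2 hold with $w=1$ and $\kappa(\theta)=6\sqrt k\,e^{4\theta k}$.

We now prove the theorem. Let $p_y=\mathrm P(Y=y)$, and let $\mu_y$ be the law of $X$ given $Y=y$, chosen arbitrarily if $p_y=0$. Define

$$e(y)=\int\ell((x,y);Z_{[N]})\,d\mu_y(x),\qquad e_j(y)=\int\ell((x,y);Z_{-j})\,d\mu_y(x).$$

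Let $I_y=\{j:Y_j=y\}$ and

$$D_y=\sum_{j\in I_y}\big[\ell(Z_j;Z_{-j})-e_j(y)\big].$$

Since $L=\sum_yp_ye(y)$,

$$N(\hat L-L)=D_1+D_{-1}+\sum_j\big[e_j(Y_j)-e(Y_j)\big]+(|I_1|-Np_1)\big(e(1)-e(-1)\big).$$

At most $k$ deletions affect a given query, so $\sum_j|e_j(y)-e(y)|\le k$ for each $y$. Hence

$$N|\hat L-L|\le|D_1|+|D_{-1}|+\big||I_1|-Np_1\big|+2k.\tag{8}$$

To bound $D_1$, condition on all labels and on the features of the negative samples. The features $X_i$, $i\in I_1$, are then i.i.d. with law $\mu_1$.

A positive query is misclassified exactly when its $(k+1-r)$-th negative neighbor exists and is preceded by fewer than $r$ positive samples. Let $b_i(x,x')$ be the indicator that a sample with index $i$ and feature $x'$ precedes this negative neighbor of $x$. If there are fewer than $k+1-r$ negative samples, set $b_i\equiv1$. In that case every training set of size $N-1\ge k$ has at least $r$ positive samples. In both cases, for $j\in I_1$,

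$$\ell((x,1);Z_{-j})=\mathbf 1\Big(\sum_{i\in I_1\setminus\{j\}}b_i(x,X_i)<r\Big).$$

The functions $b_i$ are fixed by the conditioning.

Apply Lemma 3 to the positive features. For a query $x\in\{\xi_j^+,\xi_j^-\}$, let $c_j$ count the indices $i\ne j$ with $b_i(x,\xi_i^+)=b_i(x,\xi_i^-)=1$. Let $W_j$ consist of the indices $i\ne j$ for which exactly one of these two values is $1$. The count then has the form in Lemma 4. Therefore

$$\ln\mathbb Ee^{\lambda D_1}\le52\lambda^2N\sqrt k\,e^{32|\lambda|k},\qquad|\lambda|\le1/128.\tag{9}$$

The same bound holds for $D_{-1}$, after exchanging the classes and replacing $r$ by $k+1-r$. It holds for $|I_1|-Np_1$ by Hoeffding's lemma.

We may assume $\epsilon\le1$. Put $u=\epsilon\sqrt k$ and $\lambda=\ln(1+u)/(312k)$, so that $\lambda\le1/128$. Using $\sqrt{1+u}\,\ln(1+u)\le u$,

$$52\lambda\sqrt k\,e^{32\lambda k}\le\frac{\sqrt{1+u}\,\ln(1+u)}{6\sqrt k}\le\frac\epsilon6.$$

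By (9) and Markov's inequality, each of the three random terms in (8) is at least $N\epsilon/3$ with probability at most $2e^{-\lambda N\epsilon/6}$. Since $6\cdot312<2000$, a union bound gives (4). ∎

### Proof of Lemma 2

Replacing every $v_j$ by $-v_j$ if necessary, assume $\lambda>0$. Let $G=\sum_j\sigma_jv_j$ and $\Lambda(\lambda)=\ln\mathbb Ee^{\lambda G}$. Since $\mathbb EG=0$, we have $\Lambda\ge0$. Let $Q$ be the law of $\sigma$ with density $e^{\lambda G-\Lambda(\lambda)}$. Its KL divergence from the uniform law is $\lambda\Lambda'-\Lambda\le\lambda\Lambda'$.

Write $\partial_iG=(G|_{\sigma_i=1}-G|_{\sigma_i=-1})/2$. Under $Q$, the conditional mean of $\sigma_i$ given the other signs is $\tanh(\lambda\partial_iG)$. As $v_i$ does not depend on $\sigma_i$,

$$\Lambda'(\lambda)=\mathbb E_QG=\sum_i\mathbb E_Q\big[v_i\tanh(\lambda\partial_iG)\big].$$

Let $n_i(\sigma)=|\{j:i\in R_j(\sigma)\}|$, which bounds the number of queries affected by sample $i$. Condition (i) gives $|\partial_iG|\le1+wn_i$. Since $|\tanh x|\le\min\{1,|x|\}$,

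$$\Lambda'(\lambda)\le\lambda m+\mathbb E_Q\sum_i\min\{1,\lambda wn_i\}.\tag{10}$$

Let $J$ contain each element of $[m]$ independently with probability $\lambda w$, independently of $\sigma$, and put $U_J=|\bigcup_{j\in J}R_j|$. Given $\sigma$, the index $i$ belongs to this union with probability

$$1-(1-\lambda w)^{n_i}\ge\tfrac12\min\{1,\lambda wn_i\}.$$

Thus the last term of (10) is at most $2\mathbb E_J\mathbb E_QU_J$.

For a fixed $J$, the variational inequality for KL divergence [14] and condition (ii), with $\theta=4\lambda$, give

$$4\lambda\,\mathbb E_QU_J\le\lambda\Lambda'(\lambda)+\ln\mathbb Ee^{4\lambda U_J}\le\lambda\Lambda'(\lambda)+4\lambda\kappa(4\lambda)|J|.$$

Substituting this into (10) and using $\mathbb E|J|=\lambda wm$,

$$\Lambda'(\lambda)\le\lambda m+\tfrac12\Lambda'(\lambda)+2\lambda wm\,\kappa(4\lambda).$$

Hence $\Lambda'(\lambda)\le2\lambda m(1+2w\kappa(4\lambda))$. Integrating from zero proves the lemma, since $\kappa$ is nondecreasing. ∎

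### Proof of Lemma 3

The points $\xi_j'=\xi_j^{-\sigma_j}$ form an independent copy of the sample. Hence $D$ is the conditional mean, given $\xi_1,\ldots,\xi_m$, of

$$\sum_j\big[h_j(\xi_j)-h_j(\xi_j')\big]=G^+-G^-,\qquad G^\pm=\sum_j\sigma_jh_j(\xi_j^\pm).$$

By Jensen's inequality and convexity,

$$\mathbb Ee^{\lambda D}\le\tfrac12\mathbb Ee^{2\lambda G^+}+\tfrac12\mathbb Ee^{-2\lambda G^-}.$$

Condition on the $2m$ points and apply Lemma 2 to each term. ∎

### Proof of Lemma 4

Let $E_j$ be the event $S_j\in\{r-1,r\}$. Set $R_j=W_j$ on $E_j$, and $R_j=\emptyset$ otherwise. One flip changes $S_j$ by at most one, so (i) holds.

Fix $J$. For $j\in A\subset J$, define the deterministic number

$$n_j(A)=\Big|W_j\setminus\bigcup_{j'\in A,\ j'<j}W_{j'}\Big|.$$

Let $J^*=\{j\in J:E_j\text{ occurs}\}$. Then $U_J=|\bigcup_{j\in J}R_j|=\sum_{j\in J^*}n_j(J^*)$. Since $n_j(J^*)\le n_j(A)$ for $j\in A\subset J^*$,

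$$e^{\theta U_J}=\sum_{A\subset J^*}\prod_{j\in A}\big(e^{\theta n_j(J^*)}-1\big)\le\sum_{A\subset J}\prod_{j\in A}\mathbf 1(E_j)\big(e^{\theta n_j(A)}-1\big).\tag{11}$$

Fix $A$. We may assume that all $n_j(A)\ge1$, as otherwise its term vanishes. Reveal the signs on the sets $W_j$, $j\in A$, in increasing order of $j$. Given the earlier signs, $S_j$ is a nonnegative integer plus a $\mathrm{Bin}(n,1/2)$ variable, where $n=n_j(A)$. The event $E_j$ requires this variable to take one of two values, both at most $k$.

The conditional probability of $E_j$ is therefore at most $2/\sqrt n$. If $n>4k$, it is also at most $e^{-n/8}$, by Hoeffding's inequality. Using $e^{\theta n}-1\le\theta ne^{\theta n}$ and $\theta\le1/16$, the product of this probability and $e^{\theta n}-1$ is at most

$$\begin{cases}2\theta\sqrt n\,e^{\theta n}\le4\theta\sqrt k\,e^{4\theta k},&n\le4k,\\ \theta ne^{-n/16}\le6\theta,&n>4k.\end{cases}$$

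Both bounds are at most $\theta\kappa(\theta)$. Taking expectations in (11),

$$\mathbb Ee^{\theta U_J}\le\sum_{A\subset J}(\theta\kappa(\theta))^{|A|}\le e^{\theta\kappa(\theta)|J|},$$

which is (ii). ∎

## Appendix D: Proof of Theorem 4

We apply Lemma 3 with $m=N$, $\xi_i=Z_i$ and $h_j=\ell(\cdot\,;Z_{-j})$, so that $D=N(\hat L-\bar L)$. Fix the $2N$ points and one of the two families $v_j$.

For each $j$, sort the pairs $(\xi_i^+,\xi_i^-)$, $i\ne j$, by the dissimilarity from the query of $v_j$ to the closer member of the pair. Break ties by index. Let $s_{ij}$ be the sign of a closer member, and call $i$ a success for $j$ if $\sigma_i=s_{ij}$. Let $R_j$ be the initial part of this list that ends with the $k$-th success, or the whole list if there are fewer than $k$ successes.

If $i\ne j$ is not in $R_j$, then $k$ selected samples precede both members of pair $i$. Flipping $\sigma_i$ therefore does not change $v_j$. Any other flip exchanges at most one of the $k$ neighbors. Thus (i) holds by Assumption 3.

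To verify (ii), process the elements of $J$ one at a time, revealing the signs along each $R_j$ in order. A sign that has not been revealed before is a success with conditional probability $1/2$. The scan for $j$ ends no later than the $k$-th new success.

Given the past, the number of new signs is thus stochastically dominated by a sum of $k$ independent geometric variables on $\{1,2,\ldots\}$ with mean two. For $\theta\le1/16$, its moment generating function is at most

$$\left(\frac{e^\theta}{2-e^\theta}\right)^k\le e^{3\theta k},$$

since $e^\theta+e^{-2\theta}\le2$ in this range. The numbers of new signs add up to $|\bigcup_{j\in J}R_j|$, so (ii) holds with $\kappa=3k$.

Lemma 3 now gives $\ln\mathbb Ee^{\lambda D}\le24\lambda^2N(1+kw)$ for $|\lambda|\le1/128$. For $\epsilon\le1$, take $\lambda=\pm\epsilon/(128(1+kw))$. Since $(1-24/128)/128>1/160$,

$$\mathrm P(|\hat L-\bar L|\ge\epsilon)\le2\exp\left(-\frac{N\epsilon^2}{160(1+kw)}\right).$$

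Finally, at most $k$ deletions affect a given query, and each changes the loss by at most $w$. Hence $|\bar L-L|\le kw/N$, which proves (5). ∎

## Appendix E: Proof of Theorem 5

Put $n=N/k$, so that $1/n\le\epsilon\le c$. Let $m=\lfloor N/(8(k+1))\rfloor$. For small $c$, we have $m\ge n/32$.

**Construction.** Let

$$X=3J+e^{-18N^2U},$$

where $J$ is uniform on $[2m]$ and $U$ is independent and uniform on $[0,1]$. We call $J$ the cluster and $X-3J$ the offset. Let $Y$ be a uniform sign independent of $X$. Then $L=1/2$ for every rule. If $\phi_i$ denotes the leave-one-out prediction at $X_i$, then

$$N(\hat L-L)=-\frac12\sum_iY_i\phi_i.$$

The number of samples in a cluster is binomial with mean at least $4(k+1)\ge8$. By Chebyshev's inequality, it is at most $k$ with probability at most $2/9$. By Markov's inequality, at least $m$ clusters contain $k+1$ or more samples, with probability at least $5/9$. A union bound shows that every two offsets differ by a factor greater than two, with probability at least $17/18$. Both events hold with probability at least $1/2$, and we fix features for which they do.

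Choose $m$ clusters with at least $k+1$ samples. In each, call the $k+1$ samples with the smallest offsets its core. If the largest offset in a core is $o$, then distances within the core are less than $o$, and distances to all other samples are greater than $o$. Hence the $k$ neighbors of a core sample are the other members of its core.

**Contribution of the cores.** For one core, let $\eta$ be the number of leave-one-out errors minus $(k+1)/2$. Then $\mathbb E\eta=0$. Call the core bad if all its members are misclassified, and let $p$ be the probability of this event.

In case (a), $\eta=\pm(k+1)/2$ according to the product of the labels, and $p=1/2$.

In case (b), let $S$ be the sum of the labels in the core. The core is bad if $S=0$, and otherwise $\eta=-|S|/2$. The central binomial probability satisfies $1/(2\sqrt k)\le p\le1/2$.

The number $T$ of bad cores is $\mathrm{Bin}(m,p)$. Given which cores are bad, the sum of the variables $\eta$ has mean

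$$\frac{(k+1)(T-mp)}{2(1-p)}.\tag{12}$$

Its conditional variance is zero in case (a). In case (b), it is at most $m\,\mathbb E[S^2/4\mid S\ne0]\le m(k+1)/2\le N$.

**Contribution of the other samples.** Condition on all labels in the cores, and let $i,j$ range over the remaining samples. Each $Y_i\phi_i$ has mean zero. With $\partial_j$ denoting half the difference in the label $Y_j$, for $i\ne j$,

$$\mathbb E[Y_i\phi_iY_j\phi_j]=\mathbb E[\partial_j\phi_i\,\partial_i\phi_j]\le\tfrac12\mathbb E(\partial_j\phi_i)^2+\tfrac12\mathbb E(\partial_i\phi_j)^2.$$

In case (a), $\sum_j\mathbb E(\partial_j\phi_i)^2\le k$. In case (b), $\partial_j\phi_i\in\{0,1\}$, so

$$\sum_j\mathbb E(\partial_j\phi_i)^2=\mathbb E\Big[\phi_i\sum_jY_j\Big]\le\sqrt k,$$

where the last sum is over the neighbors of $i$ outside the cores. In both cases, the bound is at most $2kp$, and $2kp\ge1$. The remaining samples thus contribute conditional variance at most $N(1+2kp)/4\le Nkp$.

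Consequently, given which cores are bad, $N(\hat L-L)$ has mean (12) and variance at most $N+Nkp\le3Nkp$. Define

$$a=\big\lceil mp+2\epsilon n+5\sqrt{np}\,\big\rceil.$$

If $T\ge a$, the mean is at least $N\epsilon+\frac52\sqrt{Nkp}$. By Chebyshev's inequality, $\hat L-L\ge\epsilon$ then has conditional probability at least $1/2$. Removing the conditioning on the features,

$$\mathrm P(\hat L-L\ge\epsilon)\ge\tfrac14\mathrm P(T\ge a).\tag{13}$$

**Binomial lower bound.** Let $y=a-mp$. Since $\epsilon n\ge1$,

$$y\le3\epsilon n+5\sqrt{np}\le(3c+5\sqrt c)\,n\le m/4$$

for small $c$. Hence $x=a/m\le3/4$.

A binomial law with an integer mean has that mean as a median [19]. Thus $\mathrm{Bin}(m,x)$ gives probability at least $1/2$ to $[a,m]$. Writing $\mathrm{kl}$ for the binary KL divergence, the data processing inequality yields

$$m\,\mathrm{kl}(x\|p)\ge\tfrac12\ln\frac1{\mathrm P(T\ge a)}-\ln2.$$

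Moreover,

$$m\,\mathrm{kl}(x\|p)\le m\big[\mathrm{kl}(x\|p)+\mathrm{kl}(p\|x)\big]=y\ln\left(1+\frac y{mp(1-x)}\right)\le y\ln\left(1+\frac{128y}{np}\right).$$

If $\epsilon n\le\sqrt{np}$, then $y\le8\sqrt{np}$, and the right side is at most an absolute constant. Otherwise $y\le8\epsilon n$, and it is at most $8\epsilon n\ln(1+1024\epsilon/p)$. Therefore, for absolute constants $c',C'>0$,

$$\mathrm P(T\ge a)\ge c'\exp\big(-C'\epsilon n\ln(1+\epsilon/p)\big).$$

Combine this with (13). Taking $p=1/2$ gives (a), and using $1/p\le2\sqrt k$ gives (b). ∎
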